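\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pd}{\mathcal{P}_d}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{$(P,Q)$ complex hypercontractivity by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_z$, $|z|\le 1$, be the Mehler transform in Gauss space. Ivanisvili and
Kalantzopoulos proved that, under a convexity assumption on $Q\circ P^{-1}$,
a pointwise condition on $P$, $Q$ and $z$ implies
$$
Q^{-1}\big(\E\, Q(|T_zf|)\big)\le P^{-1}\big(\E\, P(|f|)\big)
$$
for every complex polynomial $f$. We give a short proof of their theorem which
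uses no flow, no stochastic calculus and no tensorization. We minimize a
penalized deficit over the polynomials of degree at most $d$. The second
derivative test, one integration by parts formula and Jensen's inequality show
that the minimizer is a constant, and for constants there is nothing to prove.
The Babenko--Beckner inequality is a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $\E g=\int_{\R^k}g\,d\gamma$, where
$$
d\gamma(x)=(2\pi)^{-k/2}e^{-|x|^2/2}\,dx,
$$
and $\|g\|_p=(\E|g|^p)^{1/p}$. The Hermite polynomials
$H_\alpha(x)=\int_{\R^k}(x+iy)^\alpha d\gamma(y)$ with
$|\alpha|=\alpha_1+\dots+\alpha_k\le d$ are a basis of the space $\Pd$ of
polynomials $f:\R^k\to\C$ of degree at most $d$. For $z\in\C$ the Mehler
transform is the linear map on polynomials given by
$$
T_zH_\alpha=z^{|\alpha|}H_\alpha .
$$

For real $r$ and $1<p\le q<\infty$, the theorem of Bonami \cite{Bonami},
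Nelson \cite{Nelson} and Gross \cite{Gross} gives $\|T_rf\|_q\le\|f\|_p$ as
soon as $r^2\le (p-1)/(q-1)$. Hariya showed by stochastic calculus that the
powers can be replaced by more general functions.

\begin{thmA}[Hariya \cite{Hariya}]
Suppose that $P\in C([0,\infty))\cap C^2((0,\infty))$ is nonnegative, that
$P',P''>0$, and that $P'/P''$ is concave. Fix $r\in(0,1]$ and put
$Q(t)=\int_0^tP'(s)^{1/r^2}ds$. Then
$Q^{-1}(\E\, Q(T_rf))\le P^{-1}(\E\, P(f))$ whenever $f\ge0$ and $P(f)$ is
integrable.
\end{thmA}

Ivanisvili and Kalantzopoulos found the version for a complex parameter. The
purpose of this paper is to give a simpler proof of it.

\begin{theorem}[Ivanisvili--Kalantzopoulos \cite{IK}]\label{main}
Suppose that $P,Q\in C([0,\infty))\cap C^2((0,\infty))$ are nonnegative, that
$P',Q'>0$ on $(0,\infty)$, and that for some $N>0$
\begin{equation}\label{growth}
|P''(t)|<\exp(\log^N(t+N))\quad\text{for all large } t.
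\end{equation}
Put $F=Q\circ P^{-1}$ and $I=P((0,\infty))$, and suppose that
\begin{equation}\label{concave}
F''>0\quad\text{and}\quad F'/F''\ \text{is concave on } I.
\end{equation}
If $z\in\C$, $|z|\le1$, satisfies the local condition
\begin{equation}\label{local}
\left|\frac{tP''(t)}{P'(t)}-z^{2}\frac{tQ''(t)}{Q'(t)}+z^{2}-1\right|
\le \frac{tP''(t)}{P'(t)}-|z|^{2}\frac{tQ''(t)}{Q'(t)}+1-|z|^{2}
\end{equation}
at every $t>0$, then for every $k\ge1$ and every polynomial $f:\R^k\to\C$
\begin{equation}\label{global}
Q^{-1}\big(\E\, Q(|T_zf|)\big)\le P^{-1}\big(\E\, P(|f|)\big).
\end{equation}
\end{theorem}

\begin{remark}\label{weak}
In \cite{IK} the bound \eqref{growth} is also required of $F$; we do not use
this. As in \cite{IK}, assumption \eqref{concave} may be relaxed to
\begin{equation}\label{convex}
\Lambda(s,y):=\frac{F''(s)}{F'(s)}\,y^2\quad\text{is convex on } I\times\R,
\end{equation}
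which allows $F''\equiv0$. We prove the theorem under \eqref{convex}. To see
that \eqref{concave} implies \eqref{convex}, put $h=F'/F''$ and note that
$\Lambda(s,y)=\sup_{\lambda\in\R}\,(2\lambda y-\lambda^2h(s))$ is a supremum
of convex functions.
\end{remark}

For power functions three methods are known. Beckner \cite{Beckner} and
Weissler \cite{Wei} prove a two-point inequality, tensorize it, and apply the
central limit theorem; see also Epperson \cite{Epp}. The last cases of the
two-point inequality were settled recently by Huang and Ivanisvili \cite{HI}.
Lieb \cite{Lieb} doubles the variables to show that maximizers in $L^p$ are
Gaussian. Janson \cite{Jans} constructs a monotone interpolation by It\^o
calculus. Hu \cite{Hu} rewrote it with heat flows, and Ivanisvili and Volberg
\cite{IV} identified it as the limit of Beckner's induction. Qiu and Xiong
\cite{QX} recently carried a flow of this kind to noncommutative $L^p$ spaces,
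by means of a Hessian comparison similar to \eqref{hess} below. The proofs of
Theorem~\ref{main} in \cite{IK} and of its extension to several functions in
\cite{IK2} belong to the third method. In \cite{IK} the two sides of the
inequality are joined by a map $C(s)$ made of four nested heat flows, and the
main work is the computation of $C'(s)$.

We do not join the two sides at all. We minimize their difference, suitably
penalized, over the finite-dimensional space $\Pd$, and test the minimizer in
$k+1$ directions. These are chosen so that the term containing $T_z$ drops out
of the test, and what is left forces the minimizer to be constant. One
integration by parts formula, \eqref{parts}, replaces the construction of
$C(s)$, its differentiation, and the identification of its endpoints.
Section~\ref{choice} explains the choice of directions.
Section~\ref{proof} contains the whole proof and can be read on its own.

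Three ingredients come from \cite{IK} and are proved again here: the use of
Jensen's inequality for $\Lambda$, the reading of \eqref{local} as positivity
of a quadratic form, and the regularization
$|\zeta|^2\mapsto|\zeta|^2+\varepsilon$. Showing by a second variation that an
optimizer is constant is a known strategy; Frank and Lieb \cite{FL} used it
for the Hardy--Littlewood--Sobolev inequality. The penalty plays the same role
as in the classical proof of the weak maximum principle. Our contribution is
the minimum principle on $\Pd$ which proves Lemma~\ref{core}. We do not know
of an earlier proof of complex hypercontractivity of this kind, even for
powers.

\section{Applications}

We recall three cases of Theorem~\ref{main}, all treated in \cite{IK}, to
indicate what the proof covers.

\subsection{Real $z$}
Take $P,Q$ as in Theorem~A and $z=r\in(0,1)$. Both sides of \eqref{local}
equal $1-r^2$. The functions $h=F'/F''$ and $\kappa=P'/P''$ are related by
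$h\circ P=\frac{r^2}{1-r^2}P'\kappa$, so their right derivatives satisfy
$h'\circ P=\frac{r^2}{1-r^2}(1+\kappa')$, and \eqref{concave} follows. Under
\eqref{growth} this gives Hariya's inequality for polynomials.

\subsection{Power functions and the Babenko--Beckner inequality}
For $P(t)=t^p$ and $Q(t)=t^q$ with $1\le p\le q<\infty$, the function
$\Lambda(s,y)=(q/p-1)y^2/s$ is convex. Hence $\|T_zf\|_q\le\|f\|_p$ whenever
$$
|p-2-z^2(q-2)|\le p-|z|^2q .
$$
Both sides vanish when $1<p\le2$, $q=p/(p-1)$ and $z=i\sqrt{p-1}$. This case
is equivalent to the sharp Hausdorff--Young inequality \cite{Beckner}.

\subsection{The case $P=Q$}
Here $\Lambda=0$, so \eqref{growth} and \eqref{local} imply
$\E\, P(|T_zf|)\le\E\, P(|f|)$. This inequality is due to Eskenazis and
Ivanisvili \cite{EI}.

\section{The choice of directions}\label{choice}

This section is motivation only. Put $\Phi(\zeta)=P(|\zeta|)$ and
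$\Psi(\zeta)=Q(|\zeta|)$. We want the deficit
$$
F(\E\,\Phi(f))-\E\,\Psi(T_zf)
$$
to be nonnegative on $\Pd$. It vanishes on constants, so it would be enough to
know that it attains its minimum at a constant.

The difficulty is that the values of $g=T_zf$ are not controlled pointwise by
those of $f$. We therefore look for a test of minimality which does not see
the second term. Let $L=\Delta-x\cdot\nabla$. Expanding the identity
$\E\, L(\Psi(g))=0$ by the chain rule shows that the first variation of
$\E\,\Psi(g)$ along $Lg$ cancels the sum of its second variations along
$\partial_1g,\dots,\partial_kg$. These directions are the images under $T_z$
of
$$
Lf,\quad z\partial_1f,\ \dots,\ z\partial_kf,
$$
all of which lie in $\Pd$. When we vary $f$ in this way only $F(\E\,\Phi(f))$
contributes. There $z$ is a scalar rather than an operator, and the local
condition can be applied pointwise.

The cancellation holds for every $\Psi$. We may therefore cut $\Psi$ off at
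infinity, after which a small quadratic penalty guarantees that a minimizer
exists.

\section{The proof of Theorem~\ref{main}}\label{proof}

We regard $\C$ and $\Pd$ as real vector spaces. For a real-valued $C^2$
function $U$ on either of them, $U'(u)[w]$ and $U''(u)[w]$ denote the first
and second derivatives of $s\mapsto U(u+sw)$, $s\in\R$, at $s=0$.

Let $L=\Delta-x\cdot\nabla$. The standard identities
$LH_\alpha=-|\alpha|H_\alpha$ and $\partial_jH_\alpha=\alpha_jH_{\alpha-e_j}$
show that $L$ and $\partial_j$ map $\Pd$ into itself and that, for every
$z\in\C$,
\begin{equation}\label{commute}
T_z(Lf)=L\,T_zf,\qquad T_z(z\partial_jf)=\partial_jT_zf .
\end{equation}

Call a $C^2$ function $B:\C\to\R$ \emph{moderate} if $B$ and its partial
derivatives of orders one and two are $O(\exp(|\zeta|^\theta))$ for every
$\theta>0$. Taking $\theta=1/(d+1)$, we see that their values at $\zeta=g(x)$
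are $O(e^{|x|})$, uniformly for $g$ in a bounded subset of $\Pd$. Hence
$g\mapsto\E\, B(g)$ is $C^2$ on $\Pd$, and its derivatives may be taken under
the integral sign. The same bound justifies the integration by parts
$\E\,\partial_j(B(g))\,x_j=\E\,\partial_j^2(B(g))$. Summing over $j$ and using
the chain rule, we get
\begin{equation}\label{parts}
\E\, B'(g)[Lg]=-\sum_{j=1}^k\E\, B''(g)[\partial_jg],\qquad g\in\Pd .
\end{equation}

\begin{lemma}\label{core}
Let $I$ be an open interval, and let $F\in C^2(I)$ satisfy $F\ge0$, $F'>0$
and \eqref{convex}. Let $\Phi:\C\to I$ be moderate, let $|z|\le1$, and suppose
that
\begin{equation}\label{hess}
(F\circ\Phi)''(\zeta)[zw]\le F'(\Phi(\zeta))\,\Phi''(\zeta)[w]
\qquad\text{for all }\zeta,w\in\C .
\end{equation}
Then $\E\, F(\Phi(T_zf))\le F(\E\,\Phi(f))$ for every polynomial
$f:\R^k\to\C$.
\end{lemma}

\begin{proof}
Fix $d$, a number $\delta>0$, and a compactly supported $C^2$ function
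$\Psi\le F\circ\Phi$ on $\C$. On $\Pd$ define $J=J_1-J_2+\delta J_3$, where
$$
J_1(f)=F(\E\,\Phi(f)),\qquad J_2(f)=\E\,\Psi(T_zf),\qquad
J_3(f)=\E\,|T_2f|^2 .
$$
(For $|z|<1$ the penalty $\E|f|^2$ would do; $T_2$ lets us include $|z|=1$.)
Since $J_1\ge0$, $J_2$ is bounded, and $\sqrt{J_3}$ is a norm on the
finite-dimensional space $\Pd$, the function $J$ attains its minimum at some
$f\in\Pd$. For $U\in C^2(\Pd)$ put
$$
\A U=U'(f)[Lf]+\sum_{j=1}^kU''(f)[z\partial_jf].
$$
At a minimum, first derivatives vanish and second derivatives are
nonnegative, so $\A J\ge0$. We compute the three contributions.

By the chain rule, \eqref{hess} says that
$\Lambda(\Phi(\zeta),\Phi'(\zeta)[zw])\le\Phi''(\zeta)[w]-\Phi''(\zeta)[zw]$.
Taking $\zeta=f(x)$ and $w=\partial_jf(x)$, integrating, and applying Jensen's
inequality to $\Lambda$, we obtain
$$
\Lambda(m,y_j)\le\E\,\Phi''(f)[\partial_jf]-\E\,\Phi''(f)[z\partial_jf],
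$$
where $m=\E\,\Phi(f)\in I$ and $y_j=\E\,\Phi'(f)[z\partial_jf]$. Therefore, by
\eqref{parts},
$$
\A J_1=F'(m)\sum_{j=1}^k\Big(-\E\,\Phi''(f)[\partial_jf]
+\E\,\Phi''(f)[z\partial_jf]+\Lambda(m,y_j)\Big)\le0 .
$$
Next, with $g=T_zf$, formulas \eqref{commute} and \eqref{parts} give
$$
\A J_2=\E\,\Psi'(g)[Lg]+\sum_{j=1}^k\E\,\Psi''(g)[\partial_jg]=0 .
$$
Finally, with $u=T_2f$ we have $T_2(z\partial_jf)=\frac z2\partial_ju$, and
the same two formulas give
$$
\A J_3=\Big(-2+\frac{|z|^2}{2}\Big)\E\,|\nabla u|^2\le-\E\,|\nabla u|^2 .
$$

Altogether $0\le\A J\le-\delta\,\E|\nabla u|^2$. Thus $u$ is constant, and so
$f=T_{1/2}u$ is a constant $c$. It follows that
$$
\min_{\Pd}J=F(\Phi(c))-\Psi(c)+\delta|c|^2\ge0 .
$$

Since $\delta$ and $d$ were arbitrary, $\E\,\Psi(T_zf)\le F(\E\,\Phi(f))$ for
every polynomial $f$. Now take $\Psi(\zeta)=\chi(\zeta/n)F(\Phi(\zeta))$,
where $\chi:\C\to[0,1]$ is smooth and compactly supported with $\chi(0)=1$.
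Letting $n\to\infty$ and applying Fatou's lemma finishes the proof.
\end{proof}

It remains to recognize \eqref{hess} in the local condition. For $t>0$ and
$v\in\C$ write
$$
a=\frac{tP''(t)}{P'(t)}-1,\qquad b=\frac{tQ''(t)}{Q'(t)}-1,
$$
$$
D_t(v)=(1-|z|^2)|v|^2+a(\Re v)^2-b(\Re (zv))^2 .
$$
Since $2(\Re v)^2=|v|^2+\Re(v^2)$, we have
$$
2D_t(v)=\big(a-|z|^2b+2-2|z|^2\big)|v|^2+\Re\big((a-z^2b)v^2\big).
$$
Condition \eqref{local} reads $|a-z^2b|\le a-|z|^2b+2-2|z|^2$. It is therefore
equivalent to
\begin{equation}\label{form}
D_t(v)\ge0\quad\text{for all } v\in\C .
\end{equation}

\begin{lemma}\label{radial}
Let $P,Q,F,z$ be as in Theorem~\ref{main} and let $\varepsilon>0$. Then
$\Phi(\zeta)=P(\sqrt{|\zeta|^2+\varepsilon})$ is moderate and satisfies
\eqref{hess}. Only \eqref{growth} and \eqref{local} are needed here, not
\eqref{concave}.
\end{lemma}

\begin{proof}
Put $t=t(\zeta)=\sqrt{|\zeta|^2+\varepsilon}$ and $v=\bar\zeta w/t$, so that
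$|v|\le|w|$. Then
$$
t'(\zeta)[w]=\Re v,\qquad t''(\zeta)[w]=\frac{|w|^2-(\Re v)^2}{t}.
$$
In particular $t(\zeta)$ has bounded first and second derivatives. By
\eqref{growth} and integration, $P$, $P'$ and $P''$ are $O(\exp(t^\theta))$ on
$[\sqrt\varepsilon,\infty)$ for every $\theta>0$. Hence $\Phi$ is moderate.
As $\Phi=P(t)$ and $F\circ\Phi=Q(t)$, the chain rule gives
\begin{equation}\label{hessians}
\begin{aligned}
\Phi''(\zeta)[w]&=\frac{P'(t)}{t}\big(|w|^2+a(\Re v)^2\big),\\
(F\circ\Phi)''(\zeta)[zw]&=\frac{Q'(t)}{t}\big(|zw|^2+b(\Re (zv))^2\big).
\end{aligned}
\end{equation}
Since $F'(P(t))P'(t)=Q'(t)$, the right side of \eqref{hess} exceeds the left
side by
$$
\frac{Q'(t)}{t}\Big(D_t(v)+(1-|z|^2)(|w|^2-|v|^2)\Big),
$$
which is nonnegative by \eqref{form}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{weak}, $F$ satisfies \eqref{convex}. Since $Q$ is increasing,
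the two lemmas give, for every $\varepsilon>0$,
$$
\E\, Q(|T_zf|)\le\E\, Q\big(\sqrt{|T_zf|^2+\varepsilon}\,\big)
\le F\Big(\E\, P\big(\sqrt{|f|^2+\varepsilon}\,\big)\Big).
$$
Let $\varepsilon\to0$. By dominated convergence and the continuity of $F$ on
$P([0,\infty))$, the right side tends to $Q(P^{-1}(\E\, P(|f|)))$. Thus
$\E\, Q(|T_zf|)$ lies between $Q(0)$ and this value of $Q$, and applying
$Q^{-1}$ gives \eqref{global}.
\end{proof}

\section{Necessity of the local condition}

For completeness we recall from \cite{IK} why \eqref{global} implies
\eqref{local}. Keep the assumptions of the first sentence of
Theorem~\ref{main}, and let $|z|\le1$. Fix $t>0$ and $w\in\C$, and take $k=1$
and $f(x)=t+swx$ with $s>0$ small, so that $T_zf(x)=t+szwx$.

On the symmetric set $S=\{x:|swx|\le t/2\}$ both functions take values in the
disc $|\zeta-t|\le t/2$, where $P(|\zeta|)$ and $Q(|\zeta|)$ are $C^2$. At
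$\zeta=t$ the formulas \eqref{hessians} hold with $\varepsilon=0$ and $v=w$.
Taylor's formula and dominated convergence give
\begin{align*}
\int_SP(|f|)\,d\gamma
&=P(t)+\frac{s^2P'(t)}{2t}\big(|w|^2+a(\Re w)^2\big)+o(s^2),\\
\int_SQ(|T_zf|)\,d\gamma
&=Q(t)+\frac{s^2Q'(t)}{2t}\big(|zw|^2+b(\Re (zw))^2\big)+o(s^2).
\end{align*}
The complement of $S$ adds $o(s^2)$ to the first integral, by \eqref{growth},
and a nonnegative amount to the second. Hence \eqref{global} yields
$$
0\le F(\E\, P(|f|))-\E\, Q(|T_zf|)\le\frac{s^2Q'(t)}{2t}D_t(w)+o(s^2).
$$
Letting $s\to0$ we obtain \eqref{form}, which is \eqref{local}.

\end{document}
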